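\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xn}{\langle x,\nu\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Finitely many singularities: a short proof]{A short proof that
generic mean curvature flow has finitely many singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

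\begin{abstract}
Daniels-Holgate, Hershkovits and Sz\'ekelyhidi proved that a compact mean
curvature flow with only multiplicity one spherical and cylindrical
singularities can be perturbed, at the initial time, so that all of its
cylindrical singularities are non-degenerate. We give a shorter proof.
Degenerate singularities are removed by a Sard--Baire argument, with no
induction over times or singularity types. The backwards uniqueness theorem
that carries perturbations past a singularity is derived from one weighted
identity, with no analysis of the tips that form.
\end{abstract}

\maketitle

\section{Introduction}

A family of hypersurfaces $N_t\subset\R^{n+1}$ is a mean curvature flow if its
normal velocity is the mean curvature vector. A closed hypersurface becomes
singular in finite time, and its flow is then continued as a Brakke flow
\cite{Ilm94}. The singularities that one expects to see are modelled on the
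sphere and on the cylinders $\R^k\times S^{n-k}$. They are the only ones for
mean convex flows, by White \cite{Wh03,Wh15}, and for generic surfaces in
$\R^3$, by Bamler--Kleiner \cite{BK} and Chodosh--Choi--Mantoulidis--Schulze
\cite{CCMS,CCMS2}.

Cylindrical singularities can come in continuous families, as when a thin torus
of revolution collapses to a circle. Ilmanen \cite[Problem 9]{IlmP} and
Colding--Minicozzi--Pedersen \cite{CMP} conjectured that this is not generic.
Extending work of Angenent--Vel\'azquez \cite{AV}, Sun--Xue \cite{SX} singled
out the \emph{non-degenerate} cylindrical singularities, and Sun--Wang--Xue
\cite{SWX} showed that these are isolated in space-time. Sz\'ekelyhidi
\cite{Sz1,Sz2} perturbed away the degenerate ones at the first singular time.
Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS} then did so for all
time. Our purpose is to give a simpler proof of their theorem, in the following
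form.

\begin{theorem}\label{thm:main}
Let $N_t\subset\R^{n+1}$ be a mean curvature flow starting from a smooth closed
embedded hypersurface, with only multiplicity one spherical and cylindrical
singularities. For a residual set of $f$ in a neighborhood of
$0\in C^\infty(N_0)$, the flow starting from the normal graph of $f$ has only
spherical and non-degenerate cylindrical singularities, and they are finite in
number. In particular, this holds for arbitrarily small $C^2$ perturbations of
$N_0$.
\end{theorem}

As in \cite{DHS}, the results recalled above give a corollary.

\begin{cor}
The flow of a generic closed surface in $\R^3$, or of a generic closed mean
convex hypersurface in $\R^{n+1}$, has finitely many singular points.
\end{cor}

Along the way we reprove the backwards uniqueness theorem of \cite{DHS}.

\begin{theorem}\label{thm:BU}
Suppose that a compact flow $N_t$ has only spherical and non-degenerate
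cylindrical singularities at time $t_0$, and is smooth for $t\in(t_0,t_1]$. Let
$w$ solve
\[ (\partial_t+\Delta+|A|^2-H^2)w=0 \]
for $t\in(t_0,t_1)$. If $w\to0$ locally smoothly away from the singular set as
$t\downarrow t_0$, then $w\equiv0$.
\end{theorem}

\subsection*{Outline of the proof}
We rely on the mean convex neighborhood theorem \cite{BL}, the normal forms of
\cite{SX}, two facts from \cite{SWX}, and local unique continuation
\cite{EFV}. No result of \cite{DHS,Sz1,Sz2} is used, but we take several ideas
from those papers.

From \cite{Sz1,Sz2} comes the mechanism for removing a singularity: one excites
the unstable modes of the cylinder, controls the cutoff errors by time
translated barriers, and counts dimensions. There the count needs normal forms
that are uniform among nearby singularities, and a H\"older separation estimate.
We use only a linear fact about a single flow. At a degenerate singularity some
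space-time translation produces no unstable mode, as a Wronskian computation
shows (Lemma~\ref{lem:wronskian}). An elementary Sard lemma does the rest. We
argue only at the \emph{first degenerate} singularity of each flow, and Baire's
theorem then replaces the inductions of \cite{DHS}.

From \cite{DHS} come the reduction to Theorem~\ref{thm:BU} by duality (see
\cite{HV,Sz1} for the case without singularities) and the plan of its proof.
This includes the maximum principle for $A/H$ and $2t+\xn/H$, a Carleman weight
that goes back to \cite{ESS,Wang}, and a chain of $O(|\log t|^{1/2})$ balls.
Much of the work in \cite{DHS} goes into the position and curvature of the tips
that form after the singularity, and into the sharp bound
$HA\geq-(\frac12+\eps)/t$. We need none of this. A Gaussian weight, as in Poon's
frequency function \cite{Poon}, cancels the dangerous part of $HA$, so crude
estimates suffice. The length of the chain is bounded by the area of a plane
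rectangle.

\subsection*{AI Disclosure}
The arguments and text of this paper were produced by an AI system.

\section{Preliminaries}

A flow is a unit-regular cyclic integral Brakke flow. Its \emph{track}
$\cN\subset\R^{n+1}\times\R$ is its support, and a time is \emph{regular} if it
carries no singular point. On the regular part we fix a unit normal $\nu$, with
signs such that the velocity is $-H\nu$ and $\partial_tg=-2HA$. Put
\[ \cJ=\partial_t-\Delta-|A|^2,\qquad \cJ^*=\partial_t+\Delta+|A|^2-H^2. \]
A \emph{Jacobi field} is a solution of $\cJ u=0$. If also $\cJ^*w=0$, then
$\int_{N_t}uw$ is constant on intervals of regular times.

\subsection{Results that we quote}
Let $N^f_t$ be the flow starting from the normal graph of $f$ over $N_0$, and
$\cN^f$ its track.

\begin{theorem}[\cite{BL,HW}]\label{thm:BL}
Let $N_t$ be as in Theorem~\ref{thm:main}. There is an open neighborhood $\cU$
of $0\in C^\infty(N_0)$ such that the following hold for each $f_0\in\cU$.
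\begin{itemize}
\item[(a)] The flow $N^{f_0}$ is unique, and has only multiplicity one spherical
and cylindrical singularities. As $f\to f_0$, the flows converge in the Brakke
sense, and smoothly near regular points. The tracks converge in Hausdorff
distance.
\item[(b)] Each singular point of $N^{f_0}$ has a neighborhood $B\times I$ in
which, for all $f$ near $f_0$, the track $\cN^f$ is the graph $\{t=T_f(x)\}$ of
a continuous function on $B$. At regular points $H\neq0$, and $T_f$ is smooth
with $|\nabla T_f|=1/|H|$.
\item[(c)] Near such a point, choose the normal of $N^{f_0}$ so that $H>0$.
Then $|\nabla^jA|\leq C_jH^{j+1}$ for $j\geq0$. As the point is approached,
$H\to\infty$ and $\liminf\lambda_{\min}(A)/H\geq0$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.15]{BL}, which applies to $N^f$ because a neck of
$N^{f_0}$ is also a neck of $N^f$. Uniqueness, and with it continuity, comes
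from \cite{HW}. The local models in \cite{BL} are convex and non-collapsed, so
(c) follows from \cite{HK}.

We use two standard principles. The first is \emph{avoidance}
\cite{Ilm94,Wh95}. If two tracks are disjoint on the parabolic boundary
$\partial_PQ$ of a compact set $Q=\overline U\times[t',t'']$, then they are
disjoint in $Q$. The second is \emph{pseudolocality} \cite[Section 2]{SX}.
Consider flows of bounded entropy whose initial slices converge locally
smoothly, with multiplicity one, to a round cylinder. Then the flows converge
locally smoothly to the shrinking cylinder before its extinction time.

\begin{theorem}[{\cite[Theorems 1 and 2]{EFV}}]\label{thm:EFV}
Suppose that $|u|\leq1$ and
$|\partial_tu+\partial_i(a^{ij}\partial_ju)|\leq C_0(|u|+|\nabla u|)$ on
$B_4\times[0,16]$, where the $a^{ij}$ are uniformly elliptic and Lipschitz with
constant $C_0$. There are $C,c>0$ and $\vartheta\in(0,1)$, depending on $n$ and
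$C_0$, with the following properties.
\begin{itemize}
\item[(a)] If $u(\cdot,0)=0$, then $|u|\leq Ce^{-c/t}$ on $B_1\times(0,1]$.
\item[(b)] $\sup_{B_{3/4}}|u(\cdot,0)|\leq C\sup_{B_{1/4}}|u(\cdot,0)|^\vartheta$.
\end{itemize}
\end{theorem}

Part (b) is stated there for $L^2$ norms, and the interior gradient estimate
converts it to this form.

\subsection{Normal forms}
The rescaled flow at $(x_0,t_0)$ is
$M_\tau=e^{\tau/2}(N_{t_0-e^{-\tau}}-x_0)$. At a cylindrical singularity it
converges, after a rotation, to $\mathcal C=\R^k\times S^{n-k}(\rho)$, where
$\rho=\sqrt{2(n-k)}$ \cite{CM}. Write $x=(y,z)\in\R^k\times\R^{n+1-k}$ and
$\theta=z/|z|$. A \emph{graph} over $\mathcal C$ is a set
$\{|z|=r(y,\theta)\}$. The norms $\|\cdot\|$ and $\|\cdot\|_{H^j}$ are the
$L^2$ and Sobolev norms on $\mathcal C$ with weight $e^{-|y|^2/4}$. Recall that
$H^1\subset L^2$ is compact, and that $\||y|^jv\|\leq C_j\|v\|_{H^j}$. Set
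\[ \Psi_\ell=\frac14\sum_{i=1}^\ell(y_i^2-2),\qquad
r_\ell=\rho\sqrt{1+2\Psi_\ell/\tau}. \]

\begin{prop}[Sun--Xue]\label{prop:NF}
After a rotation, there is $\ell\in\{0,\dots,k\}$ with the following property.
For all $K$ and $j$, and for large $\tau$, the part of $M_\tau$ in
$\{|y|,|z|<K\sqrt\tau\}$ is a graph, on whose domain
\[ \|r-r_\ell\|_{C^j}=o(\tau^{-9/10}),\qquad
\|r-\rho(1+\Psi_\ell/\tau)\|_{H^j}=O(\tau^{-3/2}). \]
\end{prop}

\begin{proof}
For $\ell\geq1$ and $j=1$, the two normal form theorems in
\cite[Section 1.1]{SX} give the bounds $O(\tau^{-1+\eps})$ and
$O(\tau^{-2+\eps})$ for every $\eps>0$. Interior estimates bound all derivatives
of $r$, and interpolation gives the claim for all $j$.

For $\ell=0$ they give $\|r-\rho\|_{C^1}=O(e^{-c\tau})$, but only on
$B_{K_0\sqrt\tau}$ for one $K_0>0$. Let $e^{s/2}K_0=6K$, and flow $M_\tau$
without rescaling from time $-1$ to time $-e^{-s}$. By pseudolocality it stays
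close to the shrinking cylinder on $|y|\leq K_0\sqrt\tau/2$. The difference of
the two radii therefore solves a linear parabolic equation with bounded
coefficients. The barrier
$Ce^{C(t+1)}\big(e^{-c\tau}+e^{\sqrt{1+|y|^2}-K_0\sqrt\tau/2}\big)$ shows that
the difference is $O(e^{-c'\sqrt\tau})$ on $|y|\leq K_0\sqrt\tau/3$. After
rescaling and interpolating, this gives both estimates for $M_{\tau+s}$.
\end{proof}

The singularity is \emph{non-degenerate} if $\ell=k$, and \emph{degenerate}
otherwise.

\begin{defn}
Let $T$ be a large integer. A rescaled flow has \emph{type} $(k,\ell,T)$ if,
after a rotation, its part in $\{|y|,|z|<12\sqrt\tau\}$ is a graph with
$\|r-r_\ell\|_{C^4}\leq\tau^{-9/10}$ for all $\tau>T$.
\end{defn}

Every cylindrical singularity has some type. The profile on $|y|\leq\sqrt\tau$
determines $\ell$, so it is the same $\ell$ as in Proposition~\ref{prop:NF}.

\begin{theorem}[{\cite[Theorem 1.1(i),(vii)]{SWX}}]\label{thm:SWX}
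A non-degenerate cylindrical singularity at $(0,0)$ is isolated in space-time.
For small $t>0$, the slice $N_t$ does not meet $\{y=0\}$ in a fixed neighborhood
of the origin.
\end{theorem}

Spherical singularities are isolated as well. Just after one occurs, the flow is
empty near it.

\subsection{Comparing nearby flows}\label{sec:compare}
The next lemma plays the role of the barriers in \cite{Sz1}. Fix $f_0\in\cU$.
Choose space-time neighborhoods $O_1\Subset O_2$ of the singular set of
$N^{f_0}$, and a cutoff $\chi$ equal to $1$ on $O_2$ and supported where
Theorem~\ref{thm:BL}(b) applies. For $f$ near $f_0$ and $(x,t)$ near
$\cN^{f_0}$, define
\[ \omega_f(x,t)=\chi\,|t-T_f(x)|+(1-\chi)\dist(x,N^f_t). \]
This is at least the Euclidean distance from $(x,t)$ to $\cN^f$. Apply avoidance
to $N^{f'}$ and the time translates of $N^f$. For $f,f'$ near $f_0$ we get
\begin{equation}\label{eq:avoid}
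\max_{\cN^{f'}\cap Q}\omega_f=\max_{\cN^{f'}\cap\partial_PQ}\omega_f
\qquad\text{whenever }Q=\overline U\times[t',t'']\subset O_2.
\end{equation}

\begin{lemma}\label{lem:lip}
There is $\Lambda>0$ such that $e^{-\Lambda t}\max_{N^{f'}_t}\omega_f$ is
non-increasing in $t$, for all $f,f'$ near $f_0$.
\end{lemma}

\begin{proof}
Outside $O_1$, the function $\omega_f$ is locally the absolute value of a smooth
function with non-vanishing spatial gradient, with bounds uniform in $f$. Its
zero set moves by mean curvature. Hence, for a uniform $\Lambda$,
\begin{equation}\label{eq:levelset}
\big|\partial_t\omega_f-\tr_{(D\omega_f)^\perp}D^2\omega_f\big|
\leq(\Lambda-1)\omega_f
\end{equation}
where $\omega_f>0$. The derivatives here are ambient.

Suppose that $e^{-\Lambda t}\omega_f$ has a positive maximum on
$\cN^{f'}\cap\{s\leq t\leq s'\}$ at a time $t>s$. Choose
$Q=\overline U\times[t-\delta,t]\subset O_2$, with $\delta<t-s$, such that $U$
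contains the time $t$ slice of $\overline O_1$. By \eqref{eq:avoid} we may take
the maximum point outside $O_1$. There $N^{f'}_t$ is orthogonal to $D\omega_f$,
so the expression in \eqref{eq:levelset} equals $(\partial_t-\Delta)\omega_f$
computed along $N^{f'}$. At the maximum this is at least $\Lambda\omega_f$, a
contradiction.
\end{proof}

On the regular part of $N^{f_0}$ let
$\Phi=e^{\Lambda t}(\chi/|H|+1-\chi)^{-1}$. It is bounded below by a positive
constant, and it equals $e^{\Lambda t}|H|$ in $O_2$. Since $\cJ H=0$, we have
$\cJ\Phi>0$ everywhere once $\Lambda$ is large.

\begin{defn}
A Jacobi field $u$ on the regular part of $N^{f_0}$ is \emph{admissible} if
$u/\Phi$ is bounded, and $\sup_Q|u/H|=\sup_{\partial_PQ}|u/H|$ for each
$Q=\overline U\times[t',t'']\subset O_2$ with no singular point on
$\partial_PQ$.
\end{defn}

\begin{lemma}\label{lem:limit}
Let $f_j\to f_0$ and $F_j\to F$ in $C^\infty$, and let $\eps_j\downarrow0$. On
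compact subsets of the regular part, write $N^{f_j+\eps_jF_j}$ as the normal
graph of $u_j$ over $N^{f_j}$. Then a subsequence of $u_j/\eps_j$ converges
locally smoothly to an admissible Jacobi field $u$. Its initial value is the
normal component of $F\nu_{N_0}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lip}, $\omega_{f_j}\leq C\eps_j$ on the perturbed track.
Parabolic estimates give the convergence. Along the perturbed tracks
$\omega_{f_j}/\eps_j\to e^{\Lambda t}|u|/\Phi$, so this bound and
\eqref{eq:avoid} pass to the limit.
\end{proof}

\section{Jacobi fields before a singularity}\label{sec:before}

The graph function of a rescaled flow satisfies
\begin{equation}\label{eq:graph}
\begin{aligned}
\partial_\tau r={}&\Delta_yr-\frac12y\cdot\nabla_yr+\frac{\Delta_\theta r}{r^2}
+\frac r2-\frac{n-k}r\\
&-\frac{r^{-3}|\nabla_\theta r|^2+D^2r(Dr,Dr)}{1+|Dr|^2}.
\end{aligned}
\end{equation}
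Here $\Delta_\theta$ and $\nabla_\theta$ refer to the unit sphere, and $D$ is
the Euclidean derivative of $r(y,z/|z|)$ at $|z|=r$. The linearization at
$r=\rho$ is $L=\Delta_{\mathcal C}-\frac12y\cdot\nabla_y+1$. Its positive
eigenvalues are $1$, with eigenfunction $1$, and $\frac12$, with eigenfunctions
$y_i$ and $\theta_\alpha$. Let $E_+$ be the span of these functions, which has
dimension $n+2$, and let $P$ be the orthogonal projection onto $E_+$.

\subsection{Growth of unstable modes}
We consider solutions on $|y|\leq11\sqrt\tau$ such that
\begin{equation}\label{eq:class}
\begin{gathered}
r\geq C_0^{-1},\qquad|\nabla r|\leq C_0\tau^{-1/4},\\
\sum_{j\leq3}|\nabla^j(r-\rho)|\leq C_0\min\{1,(1+|y|^2)\tau^{-1/2}\}.
\end{gathered}
\end{equation}
For a suitable $C_0(n)$, a flow of type $(k,\ell,T)$ satisfies
\eqref{eq:class}. It still does after its axis is tilted by an angle $\delta$,
as long as $\tau\leq\delta^{-5/4}$.

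Suppose that $r$ has type $(k,\ell,T)$, that $r'$ satisfies \eqref{eq:class},
and that the unrescaled track of $r'$ lies within Euclidean distance $\gamma$ of
that of $r$. Then
\begin{equation}\label{eq:sup}
|r'-r|\leq C_1\gamma e^\tau\qquad\text{for }|y|\leq10\sqrt\tau,\quad\tau>T+1,
\end{equation}
with $C_1=C_1(n)$. Indeed, this is trivial unless $\gamma e^\tau$ is small. In
that case it holds because the unrescaled radius $e^{-\tau/2}r$ has space-time
gradient $O(e^{\tau/2})$.

Let $v$ be the difference of two solutions satisfying \eqref{eq:class}, or a
solution of the linearization of \eqref{eq:graph} at one such solution. Then
\[ \partial_\tau v=(L+\cE)v,\qquad
\cE v=\Div_G(\mathbf a\nabla v)+\mathbf b\cdot\nabla v+\mathbf cv, \]
where $\Div_G$ is the divergence for the Gaussian weight. The tensor
$g+\mathbf a$ is uniformly positive, and $\mathbf a,\mathbf b,\mathbf c$ are
bounded. For $\mathbf b$ this uses
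$|\mathbf a(y,\cdot)|\leq C\sqrt\tau\,(\tau^{-1/4})^2$, which holds because only
the last term of \eqref{eq:graph} contributes to $\mathbf a(y,\cdot)$. As
$\tau\to\infty$ the coefficients tend to zero locally uniformly, and
$\|\cE^*\varphi\|\to0$ for $\varphi\in E_+$. All these bounds and rates depend
only on $n$.

Let $\zeta_\tau=\zeta(|y|/\sqrt\tau)$, where $\zeta$ is a cutoff equal to $1$ on
$[0,9]$ and to $0$ on $[10,\infty)$. Put $\bar v=\zeta_\tau v$. If $\gamma>0$
and $|v|\leq\gamma e^\tau$ on $|y|\leq10\sqrt\tau$, define
\[ p=\|P\bar v\|,\qquad
q=\big(\|\bar v-P\bar v\|^2+\gamma^2e^{-10\tau}\big)^{1/2}. \]
These depend on the coordinates only through the axis of the cylinder. The next
lemma is a cone condition of the kind used by Merle--Zaag \cite{MZ}.

\begin{lemma}\label{lem:cone}
There is $\tau_0(n)$ such that the following hold for $m\geq\tau_0$.
\begin{itemize}
\item[(a)] If $p\geq q$ at time $m$, then $p\geq q$ and $p'\geq p/3$ for as long
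as the assumptions above hold. If they hold forever, then $q/p\to0$ at a rate
depending only on $n$ and $m$.
\item[(b)] If $p\leq q$ on $[m,\infty)$, then $\|\bar v\|=O(e^{\tau/10})$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that for some $\eps=\eps(\tau)\to0$, depending only on $n$,
\begin{equation}\label{eq:ode}
p'\geq p/2-\eps(p+q),\qquad(q^2)'\leq\eps(p^2+q^2).
\end{equation}
Granting this, take $\tau_0$ so that $\eps\leq1/20$ from then on. While
$s=q^2/p^2\leq1$, we have $p'\geq\frac25p$ and $s'\leq2\eps-\frac45s$. This
proves (a). In (b) we have $(q^2)'\leq q^2/10$.

To prove the claim, write $\partial_\tau\bar v=(L+\cE)\bar v+e$. The error has
the form $e=\Div_Ge_1+e_0$, where $|e_i|\leq C|v|$ and the $e_i$ are supported
in $9\sqrt\tau\leq|y|\leq10\sqrt\tau$. That region has Gaussian measure
$O(e^{-20\tau})$, so
$|\langle e,\varphi\rangle|\leq C\gamma e^{-9\tau}\|\varphi\|_{H^1}$. For a unit
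vector $\varphi\in E_+$ we obtain
\begin{equation}\label{eq:modes}
\frac d{d\tau}\langle\bar v,\varphi\rangle
=\langle\bar v,L\varphi+\cE^*\varphi\rangle+O(\gamma e^{-9\tau}).
\end{equation}
This gives the first inequality in \eqref{eq:ode}.

For the second, extend $\mathbf a,\mathbf b,\mathbf c$ by zero, and let
$\mathfrak b$ be the bilinear form of $L+\cE$ on $H^1$. We have
\[ \mathfrak b(\psi,\psi)\leq C\|\psi\|^2-c\|\psi\|_{H^1}^2,\qquad\text{and}
\qquad\mathfrak b(\psi,\psi)\leq o(1)\|\psi\|^2\quad\text{if }\psi\perp E_+. \]
The first bound is ellipticity. If the second failed, there would be unit
vectors $\psi_j\perp E_+$ with $\mathfrak b(\psi_j,\psi_j)\geq\eps_0>0$ at times
$\tau_j\to\infty$. By the first bound they subconverge to some $\psi$, weakly in
$H^1$ and strongly in $L^2$. Lower semicontinuity of the gradient term gives
$\langle L\psi,\psi\rangle\geq\eps_0$, which is impossible for $\psi\perp E_+$.

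Given $\eps>0$, a convex combination of the two bounds shows that
$\mathfrak b(\psi,\psi)\leq\eps\|\psi\|^2-c_\eps\|\psi\|_{H^1}^2$ for
$\psi\perp E_+$ and large $\tau$. For $\psi=\bar v-P\bar v$ we have
\[ \frac12\frac d{d\tau}\|\psi\|^2=\mathfrak b(\psi,\psi)
+\mathfrak b(P\bar v,\psi)+\langle e,\psi\rangle. \]
The last two terms are $o(p+q)\|\psi\|_{H^1}$, and Young's inequality finishes
the proof.
\end{proof}

The difference of two flows with cylindrical singularities at the same point
cannot grow in this way.

\begin{lemma}\label{lem:same}
Let $M_\tau$ and $M^j_\tau$ have type $(k,\ell,T)$, and suppose that the axes of
the $M^j_\tau$ converge to that of $M_\tau$. Suppose that the unrescaled track
of $M^j_\tau$ lies within distance $\gamma_j>0$ of that of $M_\tau$. Let $v_j$
be the difference of their graph functions over the cylinder of $M_\tau$, and
take $\gamma=C_1\gamma_j$. For each fixed $m>\max\{\tau_0,T+1\}$ and all large
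$j$, the function $v_j$ has $p<q$ at time $m$.
\end{lemma}

\begin{proof}
Let $\delta_j$ be the angle between the axes, and let $\tau_j=\delta_j^{-5/4}$.
Both \eqref{eq:class} and \eqref{eq:sup} hold up to time $\tau_j$. Suppose that
$p\geq q$ at time $m$. By Lemma~\ref{lem:cone}, $p'\geq p/3$ and
$0<p\leq\|\bar v_j\|\leq2p$ until time $\tau_j$. If $\delta_j=0$ this is absurd,
since $v_j$ is bounded.

If $\delta_j>0$, the tilted cylinder is the graph of a function whose distance
from $\rho$ in $L^2$ is comparable to $\delta_j$. Each flow is within
$O(\tau^{-9/10})$ of its own cylinder in $L^2$, and this is $O(\delta_j^{9/8})$
on $[\tau_j/2,\tau_j]$. So $\|\bar v_j\|$ is comparable to $\delta_j$ throughout
that interval. But $p$ grows there by a factor of at least $e^{\tau_j/6}$, which
is impossible for large $j$.
\end{proof}

\subsection{Translations at a degenerate singularity}
For $V\in\R^{n+1}\times\R$, let $v_V$ be the first variation of $r$ when the
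unrescaled flow is translated in the direction $V$. It solves the linearized
equation. For unit $V$ we have $|v_V|\leq Ce^\tau$. If $V$ is spatial then
$|v_V|\leq Ce^{\tau/2}$, and if $V$ is along the axis then
$|v_V|\leq e^{\tau/2}|\nabla_yr|$.

\begin{lemma}\label{lem:wronskian}
If $M_\tau$ has type $(k,\ell,T)$ with $\ell<k$, then
$\|\bar v_V\|=O(e^{\tau/10})$ for some $V\neq0$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:cone}(b), each unit $V$ has $p>q$ at some time
after $\tau_0$. This is an open condition on $V$. By compactness and
Lemma~\ref{lem:cone}(a), $q/p\to0$ uniformly in $V$. In particular the map
$V\mapsto P\bar v_V(\tau)$ from $\R^{n+2}$ to $E_+$ is invertible for large
$\tau$. Let $D(\tau)$ be the absolute value of its determinant.
Proposition~\ref{prop:NF} gives $\|\nabla_yr\|=O(1/\tau)$, so the bounds above
imply
\begin{equation}\label{eq:det}
D(\tau)\leq Ce^{(n+3)\tau/2}\,\tau^{-k}.
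\end{equation}

We now compute $D$ from the equation. Write
$r=\rho(1+\Psi_\ell/\tau)+\tilde r$. Linearizing \eqref{eq:graph} gives
\[ \cE=\tau^{-1}\cE_1+\cE_2,\qquad
\cE_1=-2\rho^{-2}\Psi_\ell\,(\Delta_\theta+n-k). \]
In non-divergence form, the coefficients of $\cE_2$ and their first two
derivatives are bounded by
$C\sum_{j\leq4}|\nabla^j\tilde r|+C\tau^{-2}(1+|y|)^4$. Hence
$\|\cE_2^*\varphi\|=O(\tau^{-3/2})$ for $\varphi\in E_+$, by
Proposition~\ref{prop:NF}. Since $q=o(p)$, equation \eqref{eq:modes} becomes
\[ \frac d{d\tau}P\bar v_V
=\big(L+\tau^{-1}P\cE_1+o(\tau^{-1})\big)P\bar v_V. \]
The trace of $L$ on $E_+$ is $(n+3)/2$. The operator $\cE_1$ annihilates the
$\theta_\alpha$, and multiplies functions of $y$ by $-\Psi_\ell$. For the
Gaussian weight, $y_i^2$ and $y_i^4$ have means $2$ and $12$. So
$\langle\Psi_\ell,1\rangle=0$, while
$\langle\Psi_\ell y_i,y_i\rangle/\|y_i\|^2$ equals $1$ for $i\leq\ell$ and $0$
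for $i>\ell$. Thus $P\cE_1$ has trace $-\ell$ on $E_+$, and Liouville's formula
gives $D=e^{(n+3)\tau/2}\tau^{-\ell+o(1)}$. As $\ell<k$, this contradicts
\eqref{eq:det}.
\end{proof}

\section{The flow after a non-degenerate singularity}

In this section $N_t$ has a non-degenerate cylindrical singularity at $(0,0)$,
and $H>0$ near it. Let $R(t)=\sqrt{t|\log t|}$. The next proposition contains
all the geometry that we need. It is a cruder form of estimates in \cite{DHS},
and is proved by the same kind of maximum principle.

\begin{prop}\label{prop:geom}
Let $\sigma>0$ be small, let $\tau=|\log\sigma|$, and let $0\leq t\leq\sigma$.
At regular points of $N_t\cap B_{20R(\sigma)}$,
\[ |\xn+2tH|\leq\tau^{-1/3}\sigma H,\qquad A\geq-\tau^{-5/6}Hg,\qquad
|z|\leq C\sqrt\sigma. \]
If also $|x|\geq2R(\sigma)$, then $C^{-1}\leq\sqrt\sigma H\leq C$.
\end{prop}

\begin{proof}
Consider the flow $\sigma^{-1/2}N_{\sigma s}$ for $s\in[-1,1]$, in the ball
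$|x|\leq40\sqrt\tau$. Its slice at $s=-1$ is $M_\tau$. By avoidance with
spheres, later slices stay within a bounded distance of $M_\tau$, so
$|z|\leq C$. Near $|y|=\xi\sqrt\tau$, the slice $M_\tau$ is close to a cylinder
of radius $\rho\sqrt{1+\xi^2/2}$, which survives until $s=\xi^2/2$. By
pseudolocality, $H^{-1}$, $|A|$ and $|\nabla A|$ are therefore bounded where
$|x|\geq2\sqrt\tau$.

The function $J=2s+\xn/H$ and the endomorphism $A/H$ are annihilated by
\[ \mathcal Q=\partial_s-\Delta-2\nabla\log H\cdot\nabla, \]
because $2sH+\xn$, $A^i_j$ and $H$ all solve the Jacobi equation. The graph of
$r_k$ has $A\geq-C\tau^{-1}g$, and up to errors $O(1/\tau)$ it has
\[ \xn=r_k-y\cdot\nabla r_k=\rho^2/r_k=2H. \]
By Proposition~\ref{prop:NF}, at $s=-1$ we thus have $|J|\leq C\tau^{-2/5}$ and
$A/H\geq-C\tau^{-9/10}g$. On $|x|=40\sqrt\tau$ we have $|J|\leq C\sqrt\tau$ and
$A/H\geq-Cg$. At the only singular point, $J\to0$ and
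$\liminf\lambda_{\min}(A)/H\geq0$ by Theorem~\ref{thm:BL}(c).

Take a smooth function $\eta\geq1$ with $\eta(r)=1$ for $r\leq0$ and
$\eta(r)=e^r$ for $r\geq1$. For a large constant $C$, the function
$\beta=e^{C(s+1)}\eta(|x|-20\sqrt\tau)$ satisfies $\mathcal Q\beta>0$, since the
geometry is bounded wherever $\eta'\neq0$. It is at least $e^{20\sqrt\tau}$ on
the lateral boundary. The scalar and tensor maximum principles now give
$|J|\leq C\tau^{-2/5}\beta$ and $A/H\geq-C\tau^{-9/10}\beta g$. As $\beta$ is
bounded on $|x|\leq20\sqrt\tau$, the result follows by scaling back.
\end{proof}

\begin{cor}\label{cor:geom}
Let $t\geq0$ be small. In (a) and (c) assume $t>0$, and write $R=R(t)$ and
$\tau=|\log t|$.
\begin{itemize}
\item[(a)] On $N_t\cap B_{20R}$ we have $tH\leq-\xn$, and so $H^2\leq C\tau/t$.
\item[(b)] Given $\eps>0$ there is $r_0>0$ such that, at regular points of $N_t$
with $2R(t)\leq|x|\leq r_0$,
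\begin{gather*}
tHA\geq-\eps g,\qquad\xn A\leq\eps g,\qquad|\xn|\leq\eps|x|,\\
H^2\leq C\min\big\{t^{-1},\,|x|^{-2}\big|\log|x|\big|\big\}.
\end{gather*}
\item[(c)] Each point of $N_t\cap B_{15R}$ is joined to $\partial B_{16R}$ by a
curve in $N_t\cap\overline B_{16R}$ along which $\int H\,ds\leq C\sqrt\tau$.
\end{itemize}
\end{cor}

\begin{proof}
For (a) take $\sigma=t$. For (b) define $\sigma\geq t$ by $|x|=2R(\sigma)$. Then
$\sigma H|A|\leq C$, $\sigma HA\geq-o(1)g$ and $-3\leq\xn/(\sigma H)\leq o(1)$,
where $o(1)\to0$ as $r_0\to0$. All four bounds follow.

For (c), take a $2$-plane through the origin and the given point, spanned by a
vector in each factor of $\R^k\times\R^{n+1-k}$. Since $\xn\neq0$, it meets
$N_t\cap B_{20R}$ transversally. Along each curve of the intersection the polar
angle $\alpha$ is strictly monotone, and $|\xn|\,ds\leq|x|^2|d\alpha|$. By
Theorem~\ref{thm:SWX} each curve lies in a half-plane, so it is not closed. The
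curve through our point therefore reaches $\partial B_{16R}$.

The segments from the origin to the points of this arc meet only at the origin.
They lie in the rectangle $\{|y|\leq16R,\ |z|\leq C\sqrt t\}$, and they sweep
out area $\frac12\int|x|^2|d\alpha|$. By (a),
\[ \int H\,ds\leq\frac1t\int|x|^2|d\alpha|\leq\frac{CR\sqrt t}t=C\sqrt\tau.
\qedhere \]
\end{proof}

\section{Constructing the initial perturbations}

In this section we prove Theorem~\ref{thm:main} using Theorem~\ref{thm:BU},
whose proof is deferred to Section~\ref{sec:BU}.

\subsection{Control through non-degenerate singularities}
Fix $f_0\in\cU$ and write $N_t=N^{f_0}_t$. On intervals of regular times, the
maximum principle shows that $\sup_{N_t}|u|/\Phi$ is non-increasing for every
Jacobi field $u$.

\begin{prop}\label{prop:control}
Let $s<s'$ be regular times with no degenerate singularity between them. Let
$a\mapsto h_a$ be a linear map $\R^d\to C^0(N_{s'})$, and let $\kappa>0$. There
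are a linear map $a\mapsto F_a\in C^\infty(N_s)$ and $\eta>0$ with the following
property. If $|a|\leq1$ and $u$ is an admissible Jacobi field with
$|u(s)-F_a|\leq\eta$, then $|u(s')-h_a|\leq\kappa$.
\end{prop}

\begin{proof}
If the statement holds on two adjacent intervals, then it holds on their union.
On an interval of regular times it holds because the solution operator is
bounded and has dense range, by duality and classical backwards uniqueness
(recalled after Lemma~\ref{lem:identity}). The singular points in $[s,s']$ are
isolated, hence finite in number. So we may assume that there is exactly one
singular time, and we translate it to $0$.

Let $\xi\in C^\infty(\R^{n+1})$ vanish near the singular points. We claim that
if $t'<t''$ are non-zero times close to $0$ and $u$ is admissible on $[t',t'']$,
then
\begin{equation}\label{eq:xi}
\sup_{N_{t''}}\frac{|u-\xi|}\Phi\leq\sup_{N_{t'}}\frac{|u-\xi|}\Phi
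+C_\xi(t''-t'),
\end{equation}
where $C_\xi>\sup|\cJ\xi|/\Phi$. Consider $|u-\xi|/\Phi-C_\xi(t-t')$. In a small
ball around a singular point it equals $e^{-\Lambda t}|u/H|-C_\xi(t-t')$. By
admissibility, each value that it takes there is at most a value taken on the
parabolic boundary. So its supremum is attained at a regular point. Since
$\cJ\Phi>0$, the classical maximum principle shows that the supremum is attained
at time $t'$. This proves \eqref{eq:xi}.

For small $\eps>0$, let $S_\eps\xi$ be the value at time $s'$ of the Jacobi
field that equals $\xi$ at time $\eps$. By \eqref{eq:xi},
$|S_\eps\xi-S_{\eps'}\xi|\leq C\eps$ for $0<\eps'<\eps$. Hence $S_\eps\xi$
converges uniformly to a limit $S\xi$, which is linear in $\xi$. Applying
\eqref{eq:xi} on $[-\eps,\eps]$ shows that, for admissible $u$,
\begin{equation}\label{eq:robust}
|u(-\eps)-\xi|\leq\eps\quad\Longrightarrow\quad|u(s')-S\xi|\leq C\eps.
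\end{equation}
The constant is uniform for $\xi$ in a bounded subset of a finite dimensional
space.

We claim that $S$ has dense range in $C^0(N_{s'})$. Suppose that a measure $\mu$
annihilates the range, and solve $\cJ^*w=0$ on $(0,s')$ with final value $\mu$.
Duality with the maximum principle bounds $\int_{N_t}|w|\Phi$. By interior
estimates, $w$ is therefore smooth up to $t=0$ away from the singular points.
Moreover
\[ \int_{N_\eps}\xi w=\int S_\eps\xi\,d\mu\to0\qquad\text{as }\eps\to0, \]
so $w(\cdot,0)=0$ there. Theorem~\ref{thm:BU} gives $w\equiv0$, and so $\mu=0$.

Now choose $\xi_a$, linear in $a$, with $|S\xi_a-h_a|\leq\kappa/2$ for
$|a|\leq1$. By \eqref{eq:robust}, for small $\eps$ the conclusion holds on
$[-\eps,s']$ with $F_a=\xi_a$ and $\eta=\eps$. Combine this with the regular
interval $[s,-\eps]$.
\end{proof}

\begin{cor}\label{cor:control}
Let $t_1>0$ be a regular time of $N^{f_0}$ with no degenerate singularity before
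it. Let $a\mapsto h_a\in C^0(N^{f_0}_{t_1})$ be linear, and let $\kappa>0$.
There is a linear map $a\mapsto F_a\in C^\infty(N_0)$ such that, for all $f$
near $f_0$ and all small $a$, the slice $N^{f+F_a}_{t_1}$ is the normal graph
over $N^f_{t_1}$ of a function $u$ with $|u-h_a|\leq\kappa|a|$.
\end{cor}

Here nearby slices are identified with $N^{f_0}_{t_1}$ as normal graphs.

\begin{proof}
Apply Proposition~\ref{prop:control} on $[0,t_1]$ with $\kappa/2$, and choose
$F_a$ so that the normal component of $F_a\nu_{N_0}$ is the resulting initial
value. If the conclusion failed along sequences $f_j\to f_0$ and $a_j\to0$, then
Lemma~\ref{lem:limit} with $\eps_j=|a_j|$ would give an admissible field
contradicting that proposition.
\end{proof}

\subsection{A Sard lemma}
A vector is \emph{tangent} to a set $Z$ at $z$ if it is a limit of
$(z_j-z)/\eps_j$ with $z_j\in Z$ and $\eps_j\downarrow0$.

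\begin{lemma}\label{lem:sard}
Let $Z\subset\R^d\times\R^d$ be compact. Suppose that for each $z\in Z$ there is
$V_z\neq0$ such that no tangent vector at $z$ has the form $(a,sV_z)$ with
$a\neq0$ and $s\in\R$. Then the projection of $Z$ to the first factor has
measure zero.
\end{lemma}

\begin{proof}
The case $s=0$ shows that each $(a,X)\in Z$ has an integer $j$ such that
$|a'-a|\leq j|X'-X|$ for all $(a',X')\in Z$ within distance $1/j$. So $Z$ is a
countable union of Lipschitz graphs $\{(\Gamma(X),X):X\in K\}$. Taking closures,
we may assume that each $K$ is compact. Extend $\Gamma$ to a Lipschitz map on
$\R^d$.

At almost every $X\in K$, the map $\Gamma$ is differentiable and $K$ has density
one. There $(D\Gamma(V),V)$ is tangent to $Z$ for every $V$. Taking $V=V_z$
shows that $D\Gamma$ is singular. By the area formula, $\Gamma(K)$ has measure
zero.
\end{proof}

\subsection{Proof of the main theorem}
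We follow the pattern of Smale's genericity argument \cite{Smale}. Let
$\Sigma_{k,\ell,T}$ be the set of $(f,X)\in\cU\times\R^{n+2}$ such that
$X=(x,t)$ has $t\geq e^{-T}$ and the rescaled flow of $N^f$ at $X$ has type
$(k,\ell,T)$. By Theorem~\ref{thm:BL}(a), the compactness of $O(n+1)$ and the
Arzel\`a--Ascoli theorem, this set is closed in $\cU\times\R^{n+2}$ and the axis
of the cylinder is continuous on it. Let $\pi(f,X)=f$.

\begin{prop}\label{prop:local}
Let $\Sigma=\Sigma_{k,\ell,T}$ with $\ell<k$, and let $(f_0,X_0)\in\Sigma$.
Suppose that $N^{f_0}$ has no degenerate singularity before the time $t_0$ of
$X_0$. Then $(f_0,X_0)$ has a neighborhood $\cW$ such that $\pi(\Sigma\cap\cW)$
is closed and nowhere dense.
\end{prop}

\begin{proof}
\emph{Step 1: perturbations that grow.}
Identify $E_+$ with $\R^{n+2}$. Choose a large $m$ such that $t_1=t_0-e^{-m}$ is
a regular time of $N^{f_0}$. For $a\in E_+$, let $h_a$ be the normal variation
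of $N^{f_0}_{t_1}$ that changes the rescaled graph function $r(\cdot,m)$ by
$\zeta_ma$ and vanishes elsewhere. Then $|h_a|\leq C\sqrt m\,e^{-m/2}|a|\leq|a|$.
Let $F_a$ be given by Corollary~\ref{cor:control}, with $\kappa$ much smaller
than $e^{-m/2}$.

Let $(f,X)\in\Sigma$ be close to $(f_0,X_0)$. Suppose that $\eps_j\downarrow0$
and $a_j/\eps_j\to a\neq0$, and put $f_j=f+F_{a_j}$. Rescale both $N^{f_j}$ and
$N^f$ at $X$, and divide the difference of their graph functions by $\eps_j$. By
Lemma~\ref{lem:lip}, \eqref{eq:sup} and interior estimates, a subsequence
converges locally smoothly to a solution $v$ of the linearized equation. We
claim that
\begin{equation}\label{eq:grow}
\|P\bar v\|\geq ce^{\tau/3}\quad\text{and}\quad
\|\bar v-P\bar v\|=o(\|P\bar v\|)\qquad\text{as }\tau\to\infty.
\end{equation}

By Corollary~\ref{cor:control} and the lower bound on $\Phi$, we have
$\omega_f\leq C|a_j|$ on $N^{f_j}_{t_1}$ for large $j$, with $C$ independent of
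$m$. Lemma~\ref{lem:lip} extends this bound to all later times. Let $m_X$ be the
rescaled time corresponding to $t_1$, which is close to $m$. By \eqref{eq:sup},
$|v|\leq\gamma e^\tau$ for $\tau\geq m_X$, where $\gamma=C|a|$ and $C$ is still
independent of $m$.

At time $m_X$ we have $\|\bar v-a\|\leq|a|/10$, provided that $m$ is large,
$\kappa e^{m/2}$ is small, and $(f,X)$ is close enough to $(f_0,X_0)$. For large
$m$ we also have $\gamma e^{-5m_X}\leq|a|/10$. So $p>q$ at that time, and
Lemma~\ref{lem:cone}(a) gives \eqref{eq:grow}.

Let $\cW$ be the product of a closed neighborhood of $f_0$ in $\cU$ and a
compact neighborhood of $X_0$, small enough for all of the above to hold. Then
$\pi(\Sigma\cap\cW)$ is closed.

\emph{Step 2: the dimension count.}
Suppose that $\pi(\Sigma\cap\cW)$ has an interior point $f_*$. For small
$\delta>0$, the compact set
\[ Z=\{(b,X):|b|\leq\delta,\ (f_*+F_b,X)\in\Sigma\cap\cW\}
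\subset\R^{n+2}\times\R^{n+2} \]
projects onto the ball $|b|\leq\delta$. We obtain a contradiction by checking
the hypothesis of Lemma~\ref{lem:sard}.

Fix $(b,X)\in Z$, put $f=f_*+F_b$, and let $V$ be given by
Lemma~\ref{lem:wronskian} for $N^f$ at $X$. Suppose that $(a,sV)$ is tangent to
$Z$ at $(b,X)$, with $a\neq0$. Then there are $(f_j,X_j)\in\Sigma$ and
$\eps_j\downarrow0$ with
\[ f_j=f+F_{a_j},\qquad a_j/\eps_j\to a,\qquad(X_j-X)/\eps_j\to sV. \]
By Lemma~\ref{lem:lip}, $\cN^{f_j}-X_j$ lies within distance
$\gamma_j=C\eps_j$ of $\cN^f-X$. Let $v_j$ be the difference of the graph
functions of $N^{f_j}$ rescaled at $X_j$ and $N^f$ rescaled at $X$. Along a
subsequence, $v_j/\eps_j\to v-sv_V$ locally smoothly, where $v$ is as in Step 1.

By \eqref{eq:grow} and the choice of $V$, this limit has $p>q$ at all large
times, for any fixed value of $\gamma$. Take the value $\gamma=C_1C$ and fix one
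such time. For large $j$, the function $v_j$ then has $p>q$ at that time, with
$\gamma=C_1\gamma_j$. This contradicts Lemma~\ref{lem:same}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The singular set of $N^f$ is compact, and its spherical and non-degenerate
points are isolated. So the degenerate singular points form a compact set. If
this set is non-empty, it has an earliest point $X$. Then $(f,X)$ satisfies the
hypotheses of Proposition~\ref{prop:local} for one of the countably many triples
$(k,\ell,T)$.

The space $\cU\times\R^{n+2}$ is second countable. For each triple, the pairs
satisfying those hypotheses are therefore covered by countably many of the
neighborhoods $\cW$. Hence the $f\in\cU$ for which $N^f$ has a degenerate
singularity lie in a countable union of nowhere dense sets. The complement is
residual, and it is dense by Baire's theorem. For $f$ in the complement, the
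singular set is compact and discrete, so it is finite.
\end{proof}

\section{Backwards uniqueness}\label{sec:BU}

It remains to prove Theorem~\ref{thm:BU}. We show that a non-zero solution
decays no faster than $\exp(-Ct^{-1/10})$, while a solution that vanishes at the
singular time decays at least as fast as $\exp(-t^{-1/5})$.

Take $t_0=0$. Spherical points play no role, since the flow is empty near them
for $t>0$. To ease the notation, assume that there is one cylindrical point, at
the origin. If there are several, one adds up their weights in
Proposition~\ref{prop:lower} and applies the other arguments near each point.

We first note a crude bound. With $\Phi$ as in Section~\ref{sec:compare}, Kato's
inequality shows that $\int_{N_t}|w|\Phi$ is non-decreasing, so it stays bounded
as $t\downarrow0$. By Corollary~\ref{cor:geom} and Theorem~\ref{thm:BL}(c), the
curvature is at most $C(|x|+t)^{-2}$. Interior estimates then give, for small
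$t$,
\begin{equation}\label{eq:poly}
|w|+|\nabla w|\leq C(|x|+t)^{-C}.
\end{equation}

\subsection{A weighted identity}
For a smooth function $\phi$ along the flow, write $e^\phi\cJ^*e^{-\phi}=\cD+\cS$,
where
\begin{align*}
\cD&=\partial_t-2\nabla\phi\cdot\nabla-b,& b&=\Delta\phi+\tfrac12H^2,\\
\cS&=\Delta+W,& W&=|\nabla\phi|^2-\partial_t\phi+|A|^2-\tfrac12H^2.
\end{align*}
Set
\[ \cB=HA+2\nabla^2\phi,\qquad
G=-(\partial_t-2\nabla\phi\cdot\nabla)W-\Delta b. \]

\begin{lemma}\label{lem:identity}
Let $v$ be smooth, with compact support in the regular part. Put
$I=\int_{N_t}v^2$ and $E=\int_{N_t}(|\nabla v|^2-Wv^2)$. Then $I'=2\int v\,\cD v$
and
\[ E'=-2\int\cD v\,\cS v+\int\big(2\cB(\nabla v,\nabla v)+Gv^2\big). \]
\end{lemma}

\begin{proof}
Reparametrize the flow by the tangential field $-2\nabla\phi$. Then the metric
has derivative $-2\cB$, the area element has logarithmic derivative
$-\tr\cB=-2b$, and $v$ has derivative $\cD v+bv$. The formula for $I'$ follows.
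Writing $\dot W=(\partial_t-2\nabla\phi\cdot\nabla)W$, we also get
\[ E'=\int\Big(2\cB(\nabla v,\nabla v)+2\nabla v\cdot\nabla\cD v
+2v\nabla v\cdot\nabla b-\dot Wv^2-2Wv\,\cD v\Big). \]
Now integrate the second and third terms by parts.
\end{proof}

Suppose that $v=e^\phi w$ with $\cJ^*w=0$, so that $\cD v=-\cS v$. While $I>0$,
the frequency $\mathcal F=E/I$ satisfies $(\log I)'=2\mathcal F$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:freq}
\mathcal F'\geq\frac1I\int\big(2\cB(\nabla v,\nabla v)+Gv^2\big).
\end{equation}
Take $\phi=0$ on a compact interval of regular times. Then
$\mathcal F'\geq-C\mathcal F-C$, so a solution that is non-zero at one time is
non-zero at all earlier times. This is the classical backwards uniqueness
argument \cite{AN}.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
If $\cJ^*w=0$ and $w\not\equiv0$, then $\sup_{N_t}|w|\geq\exp(-Ct^{-1/10})$ for
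small $t>0$.
\end{prop}

\begin{proof}
Let $\tau=|\log t|$ and $R=R(t)$. Choose a smooth convex function $\beta$ with
$\beta'=-1$ on $[0,4]$ and $\beta=0$ on $[9,\infty)$. Put
\[ \phi=\frac{\mu\tau}8\,\beta\Big(\frac{|x|^2}{R^2}\Big),\qquad
\mu=1-\tau^{-1/3}. \]
On $B_{2R}$ this is $-\mu|x|^2/8t$ plus a function of time. Since
$\nabla^2|x|^2=2(g-\xn A)$ and $\beta''\geq0$, we have
\[ \cB\geq-\frac g{2t}+\Theta HA,\qquad\Theta=1+\mu|\beta'|\frac{\xn}{2tH}, \]
where $\Theta=1$ outside $B_{3R}$.

By Proposition~\ref{prop:geom} with $\sigma=t$, the ratio $\xn/(2tH)$ is within
$\frac12\tau^{-1/3}$ of $-1$ on $B_{3R}$. So $0\leq\Theta\leq1$ everywhere, and
$\Theta\leq2\tau^{-1/3}$ on $B_{2R}$. On $B_{2R}$, the same proposition and
Corollary~\ref{cor:geom}(a) give
\[ \Theta HA\geq-2\tau^{-1/3}\tau^{-5/6}H^2g\geq-C\tau^{-1/6}t^{-1}g. \]
Outside $B_{2R}$ we have $tHA\geq-o(1)g$ as $t\to0$. This follows from
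Corollary~\ref{cor:geom}(b) near the origin, and from smoothness elsewhere.
Hence $2\cB\geq-\frac{11}{10t}g$ for small $t$.

The remaining terms need only crude bounds. Corollary~\ref{cor:geom} and
Theorem~\ref{thm:BL}(c) give $|\nabla^jA|\leq C_j(\tau/t)^{(j+1)/2}$ on $N_t$.
So $|W|\leq\tau^C/t$ and $|G|\leq\tau^C/t^2$. Since
$\int|\nabla v|^2=E+\int Wv^2$, inequality \eqref{eq:freq} yields
\[ (t^{11/10}\mathcal F)'\geq-\tau^Ct^{-9/10}. \]
The right side is integrable at $0$, and $I>0$ for small $t$ by the classical
argument. So $\mathcal F\leq Ct^{-11/10}$, and therefore
$\log I\geq-Ct^{-1/10}$. As $e^\phi\leq t^{-C}$, the result follows.
\end{proof}

\subsection{Decay along the neck}
From now on $w$ vanishes at $t=0$ away from the singular set.

\begin{prop}\label{prop:neck}
For small $t>0$ we have $|w|\leq\exp(-t^{-1/4})$ on $N_t\setminus B_{15R(t)}$.
\end{prop}

\begin{proof}
Take $r_0<1$ from Corollary~\ref{cor:geom}(b) with $\eps=1/4$. By
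Theorem~\ref{thm:EFV}(a) and interior estimates, there is $c_0>0$ such that
\begin{equation}\label{eq:outer}
|w|+|\nabla w|\leq Ce^{-c_0/t}\qquad\text{on }N_t\setminus B_{r_0/4}.
\end{equation}
Let $\sigma$ be small and $\tau=|\log\sigma|$. For $0\leq t\leq\sigma$ put
\[ \phi=c_0\sigma^{-2}(\sigma-t)|x|^{3/2},\qquad
\lambda=c_0\sigma^{-1}(2R(\sigma))^{3/2}\geq c\,\sigma^{-1/4}\tau^{3/4}. \]

On the region $\Omega=\{\phi\geq\lambda,\ |x|\leq r_0\}$ we have $t<\sigma$ and
$|x|\geq2R(\sigma)$. So Corollary~\ref{cor:geom}(b) applies there, and it gives
\[ \nabla^2|x|^{3/2}=\frac32|x|^{-1/2}
\Big(g-\xn A-\frac{x^\top\otimes x^\top}{2|x|^2}\Big)\geq\frac38|x|^{-1/2}g. \]
Thus $\nabla^2\phi\geq c\phi|x|^{-2}g$, and also $|\nabla\phi|\geq c\phi/|x|$.
Moreover $|\nabla^jA|\leq C_j(\sqrt\tau/|x|)^{j+1}$ on $\Omega$. So each space
derivative of $|x|^{3/2}$ or of $A$ along the flow costs at most a factor
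$\tau^C/|x|$, and each time derivative a factor $\tau^C/|x|^2$. Expanding the
definition of $G$, we find
\[ G=4\nabla^2\phi(\nabla\phi,\nabla\phi)+\frac{4|\nabla\phi|^2}{\sigma-t}
+O\Big(\frac{\tau^C\phi^2}{|x|^4}+\frac{\tau^C\phi}{(\sigma-t)|x|^2}\Big). \]
The two main terms exceed the two errors, respectively, by a factor of at least
$c\phi\tau^{-C}\geq c\lambda\tau^{-C}$. This factor tends to infinity as
$\sigma\to0$. Likewise $\cB\geq(c\phi-C\tau)|x|^{-2}g$. For small $\sigma$ we
conclude that $\cB\geq0$ and $G\geq1$ on $\Omega$.

Let $\eta$ be the product of two cutoffs. The first is a function of $\phi$ that
passes from $0$ to $1$ on $[\lambda,\lambda+1]$. The second is a function of $x$
that equals $1$ on $B_{r_0/2}$ and is supported in $B_{r_0}$. Then
$v=\eta e^\phi w$ is supported in $\Omega$, and $E$ vanishes at $t=0$ and at
$t=\sigma$. Integrating Lemma~\ref{lem:identity} in time gives
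\[ \iint v^2\leq2\iint\cD v\,\cS v\leq\iint e^{2\phi}\,|\cJ^*(\eta w)|^2
\leq\sigma^{-C}e^{2\lambda}. \]
For the last step, note that $\cJ^*(\eta w)$ vanishes unless
$\phi\leq\lambda+1$ or $|x|\geq r_0/2$. In the first case we use
\eqref{eq:poly}. In the second we use \eqref{eq:outer} and
$\phi\leq c_0/\sigma\leq c_0/t$.

Where $t\leq\sigma/4$ and $4R(\sigma)\leq|x|\leq r_0/2$, we have
$\phi\geq\frac34\,2^{3/2}\lambda\geq2\lambda$ and $\eta=1$. The integral of $w^2$
over this set is therefore at most $\sigma^{-C}e^{-2\lambda}$. Interior
estimates at scale $c\sqrt\sigma$ give $|w|\leq\sigma^{-C}e^{-\lambda}$ at time
$t=\sigma/8$, for $5R(\sigma)\leq|x|\leq r_0/4$. Since $5R(8t)\leq15R(t)$, this
and \eqref{eq:outer} prove the claim.
\end{proof}

\subsection{Decay near the singular point}

\begin{proof}[Proof of Theorem~\ref{thm:BU}]
Fix a small $t>0$, and let $R=R(t)$ and $\tau=|\log t|$. By \eqref{eq:poly}, for
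a fixed large $C$ the function $\hat w=t^Cw$ is bounded by $1$ from time $t$
until a fixed positive time.

For $x\in N_t\cap\overline B_{16R}$, let $D(x)\subset N_t$ be the intrinsic ball
of radius $c_1/H(x)$ about $x$, and let $2D(x)$ be the ball of twice that
radius. By Theorem~\ref{thm:BL}(c), the flow has bounded geometry near $(x,t)$
at the scale $1/H(x)$, also forward in time. If $c_1$ is small,
Theorem~\ref{thm:EFV}(b) therefore gives
\begin{equation}\label{eq:threeball}
\sup_{2D(x)}|\hat w|\leq C\Big(\sup_{D(x)}|\hat w|\Big)^\vartheta.
\end{equation}

Let $x_0\in N_t\cap B_{15R}$, and cut the curve from
Corollary~\ref{cor:geom}(c) into arcs with $\int H\,ds\leq c_2$. This gives
points $x_0,\dots,x_m$ with $m\leq C\sqrt\tau$ and $|x_m|=16R$. Since
$|\nabla H^{-1}|\leq C$, we have $D(x_i)\subset2D(x_{i+1})$ if $c_2$ is small.
The last ball has radius at most $C\sqrt t<R$, so Proposition~\ref{prop:neck}
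applies on it. Iterating \eqref{eq:threeball} gives
\[ |\hat w(x_0,t)|\leq C\exp(-\vartheta^mt^{-1/4}),\qquad
\vartheta^m\geq e^{-C\sqrt\tau}=t^{o(1)}. \]
Hence $|w|\leq\exp(-t^{-1/5})$ on all of $N_t$ for small $t$. By
Proposition~\ref{prop:lower}, $w\equiv0$.
\end{proof}

\end{document}
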